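\documentclass[11pt,a4paper]{article}
\usepackage{mathtools,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\w}{\mathsf{W}}
\newcommand{\un}{\mathsf{I}}
\newcommand{\z}{\mathsf{Z}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\DeclareMathOperator{\subrank}{Q}
\DeclareMathOperator{\pR}{PR}

\title{A Min-Cut Theorem for the Subrank of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The subrank of a tensor is the size of the largest diagonal tensor to which it restricts. A basic question is whether the subrank of Kronecker powers always grows as fast as the slice rank and partition rank bounds allow. In order three, Strassen's theorem on tight tensors (1991) provides a semiring of tensors on which it does. We prove such a theorem in every order and over every field. Our semiring is generated by the tight tensors on any three legs and by the tensors in which every term has a variable of its own. On it, asymptotic subrank and asymptotic partition rank coincide and are given by an entropic minimum cut. This contains Strassen's theorem, the theorem of Vrana and Christandl on hypergraph tensors and the value of the W-tensor, and it covers all sums and products of these tensors. As a consequence, we extend the gap theorem of Christandl, Gesmundo and Zuiddam to networks of arbitrary tensors, with the optimal constant for each network. The proof reads a point of the asymptotic spectrum as a list of prices for communication between the legs. It combines the separation lemma behind the bound $\omega\le 9/4$ with an elimination theorem for submodular functions. The question for general tensors is not settled here.
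\end{abstract}

\section{Introduction}

We determine the asymptotic subrank of a large family of tensors of arbitrary order. Our starting point is a theorem of Christandl, Gesmundo and Zuiddam~\cite{CGZ}: if a nonzero $k$-tensor has no flattening of rank one, then the subrank of its powers grows at least as fast as for the W-tensor. Two questions in their paper lead beyond this first gap. Which growth rates occur? And can the growth rate of the subrank be smaller than the upper bound supplied by slice rank methods?

Both questions require exact values. In order three these come from Strassen's formula for tight tensors~\cite{Str91}. In higher order the right upper bound is the partition rank, because the bottleneck may be a cut with several legs on each side. Exact values have been found one family at a time. Knowing them for two tensors does not determine them for the product, since the factors can have their bottlenecks in different places. Our results are as follows.

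\begin{itemize}
\item We prove a min-cut formula for the asymptotic subrank on a semiring of $k$-tensors. The semiring contains unit tensors and W-tensors on every set of legs, and tight tensors on every three legs. No symmetry is assumed.
\item We show that the asymptotic partition rank is given by the same formula, so that the two parameters agree on this semiring.
\item For any hypergraph on the legs, we find the least asymptotic subrank of a product of tensors that live on its hyperedges and have no flattening of rank one there. The case of one hyperedge is the gap theorem of~\cite{CGZ}.
\item We show that on our semiring every point of the asymptotic spectrum is bounded from below by one fixed average of cut entropies.
\end{itemize}

We do not decide whether asymptotic subrank and asymptotic partition rank agree for all tensors. For $k=3$ our formula is Strassen's, and the new cases have $k\ge4$.

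\subsection{Cuts, blocks and anchored tensors}

Let $\bbK$ be a field and let $k\ge2$. All tensors are nonzero and come with bases. We write
\[
T=\sum_{x\in\Phi}c_x\,e_{x_1}\otimes\cdots\otimes e_{x_k},\qquad c_x\neq0,
\]
and call $\Phi$ the \emph{support} and $x_i$ the \emph{label} of $x$ on leg $i$. We say that $T$ \emph{lives on} $S\subseteq[k]$ if its other legs have dimension one. The unit tensor $\un_{S,n}$ is $\sum_{a=1}^n e_a\otimes\cdots\otimes e_a$, living on $S$. The W-tensor $\w_S$ lives on $S$ and has one term for each $i\in S$, with $e_2$ on leg $i$ and $e_1$ on the other legs.

The subrank $\subrank(T)$ is the largest $n$ such that linear maps on the legs take $T$ to $\un_{[k],n}$. With $\boxtimes$ for the Kronecker product, the asymptotic subrank is $\aQ(T)=\lim_N\subrank(T^{\boxtimes N})^{1/N}$. The partition rank $\pR(T)$ is the least number of tensors with sum $T$ that each have a flattening of rank one. It satisfies $\subrank(T)\le\pR(T)$~\cite{Nas}.

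A \emph{cut} is a nonempty proper subset $I\subset[k]$, identified with its complement $I^c$. Join two points of $\Phi$ if they agree on all of $I$ or on all of $I^c$. The connected components are the \emph{$I$-blocks}; they are the diagonal blocks of the $I$-flattening. For a probability distribution $P$ on $\Phi$, let $H_I(P)$ be the Shannon entropy of the $I$-block of a random point. Logarithms have base two, and $h$ is the binary entropy function. Put
\[
\mu(T)=\max_P\,\min_I\,H_I(P).
\]

\begin{definition}
A tensor is \emph{anchored} if any two points of its support differ on at least two legs, and every point has, on some leg, a label that no other point has there.
\end{definition}

The first condition is a normalization, since two terms that differ on one leg only can be combined. The tensors $\un_{S,n}$ and $\w_S$ with $|S|\ge2$ are anchored. So is the tensor of $(k-1)$-fold multiplication in an algebra $\bbK\oplus V$ with $V^2=0$. Every tensor becomes anchored when we add a leg that records the term.

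A tensor living on three legs is \emph{tight} if there are injective integer-valued functions on the labels of these legs whose sum vanishes on the support. Let $\calS_k$ be the smallest class of $k$-tensors that is closed under $\oplus$ and $\boxtimes$ and contains all anchored tensors and all tight tensors living on three legs.

\subsection{A min-cut theorem for the subrank}

\begin{theorem}[Min-cut theorem]\label{th:main}
Over any field, every $T\in\calS_k$ satisfies
\[
\aQ(T)=\lim_{N\to\infty}\pR(T^{\boxtimes N})^{1/N}=2^{\mu(T)}.
\]
\end{theorem}

Computing $\mu(T)$ is a concave maximization problem. For anchored $T$, the entropy $H_I(P)$ is the mutual information between the labels on the two sides of the cut (Lemma~\ref{lem:entropy}).

As an example, consider
\[
T=\w_{[6]}^{\boxtimes m}\boxtimes\un_{\{1,2\},2}\boxtimes\un_{\{3,4\},2}\boxtimes\un_{\{5,6\},2}.
\]
By symmetry and concavity the uniform distribution is optimal, and
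\[
\log\aQ(T)=\min\{m\,h(1/3),\ m\,h(1/6)+1\}.
\]
The bottleneck is a pair of legs for $m\le3$ and a single leg for $m\ge4$.

\subsection{The gap for networks of tensors}

In the next theorem the tensors need not have any special support.

\begin{theorem}[Network gap]\label{th:network}
Let $S_1,\dots,S_m\subseteq[k]$ have size at least two. For each $e$, let $T_e$ live on $S_e$ and, as a tensor of order $|S_e|$, have no flattening of rank one. Then
\[
\log\aQ(T_1\boxtimes\cdots\boxtimes T_m)\ \ge\ \max_{p_1,\dots,p_m}\ \min_I\ \sum_{e=1}^m h\bigl(p_e(I\cap S_e)\bigr),
\]
where $p_e$ ranges over the probability distributions on $S_e$. Equality holds if $T_e=\w_{S_e}$ for all $e$.
\end{theorem}

For $m=1$ and $S_1=[k]$ the right-hand side is $h(1/k)$, the constant of~\cite{CGZ}.

\subsection{A lower bound for every spectral point}

A \emph{spectral point} is a nonnegative function $F$ on $k$-tensors that is additive under $\oplus$, multiplicative under $\boxtimes$ and monotone under restriction, with $F(\un_{[k],n})=n$. By Strassen's duality theorem, $\aQ(T)$ is the least value of a spectral point at $T$. The lower bound in Theorem~\ref{th:main} therefore follows from the next statement.

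\begin{theorem}\label{th:spectral}
Let $\bbK$ be infinite. For every spectral point $F$ there is a probability distribution $\theta$ on the cuts such that
\[
\log F(T)\ \ge\ \sum_I\theta_I\,H_I(P)
\]
for every $T\in\calS_k$ and every distribution $P$ on the support of $T$.
\end{theorem}

\subsection{Reaching the unit tensor by communication}

Think of the legs as parties. A point $x$ of the support is hidden, and each party sees its own label. If every party could work out $x$, the tensor would be a unit tensor. We let the parties communicate until this happens, and we bound the factor by which each message can increase $F$.

Number the parties. Then $F$ defines prices $\gamma_1,\dots,\gamma_k\ge0$ with sum one, and party $i$ pays $\gamma_i$ for each bit it receives from the parties before it. The supports we consider also satisfy additive relations. These let a party broadcast a linear hash of its label while only the \emph{other} parties pay, provided that all later parties still taking part have broadcast the same hash.

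Suppose that $x$ has entropy $H$ and the minimum cut is $r$. We need an order and a schedule in which nobody pays for more than $H-r$ bits. Broadcasts alone do not always achieve this, because two parties with nearly the same information would pay for each other's messages. We therefore also let one party take over the role of another, who leaves and catches up at the end. Theorem~\ref{th:game} shows that these two moves always suffice. It holds for every submodular function.

\subsection{Related work}

\paragraph{Gaps.} Costa and Dalai~\cite{CD} proved a gap for the asymptotic slice rank, which~\cite{CGZ} strengthened to the subrank. Theorem~\ref{th:network} uses the degeneration to the W-tensor from~\cite{CGZ}. Further values and discreteness results in order three are in~\cite{GZ,BCLSZ}.

\paragraph{Exact values in higher order.} Vrana and Christandl computed the asymptotic subrank of the W-tensor~\cite{VC15}. They also proved a min-cut formula for products of unit tensors on the hyperedges of a hypergraph~\cite{VC17}, using orthogonal representations of graphs. This is the closest predecessor of Theorem~\ref{th:main}, and our proof does not use it. Christandl, Vrana and Zuiddam~\cite{CVZ} extended Coppersmith--Winograd hashing to a lower bound for tight tensors of any order. That bound is sharp for balanced binary strings~\cite{AVZ}, a family that our theorem does not cover.

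\paragraph{Noncrossing cuts.} Botero, Christandl, Fraser, Leigh and Nieuwboer~\cite{BCFLN} exhibit a family of $4$-tensors whose asymptotic subrank is the minimum of the laminar quantum functionals. Vrana and Zuiddam~\cite{VZ} prove that the laminar upper quantum functionals are spectral points. Noncrossing families of cuts also appear in our upper bound, whose proof is elementary.

\paragraph{Borrowed methods.} Lemma~\ref{lem:sep} is a many-party form of the separation lemma in OpenAI's proof of $\omega\le9/4$~\cite[Prop.~3.1]{OAI}. Its proof adapts the one in Li's exposition~\cite[\S2]{Li}. Degeneration by quadratic weights goes back to Strassen~\cite{Str87}. Section~\ref{sec:three} combines these two ideas, and we claim no novelty for it. Hashing with side information is due to Slepian and Wolf~\cite{SW}, and communication for omniscience to Csisz\'ar and Narayan~\cite{CN}. Omniscience was applied to entanglement distillation in~\cite{VC19}, and its link with Dilworth truncation is developed in~\cite{Chan}.

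\subsection{Applications}

\paragraph{Limits of tensor methods.} Any parameter that is monotone under restriction and takes the value $n$ on $\un_{[k],n}$ is at least the subrank. Hence on $\calS_k$ no such parameter gives a better exponential bound than the partition rank. For an anchored support, changing the nonzero coefficients does not help either.

\paragraph{Entanglement distillation.} Over $\mathbb{C}$, the number $\log\aQ(T)$ is the rate at which GHZ states can be obtained from $T$ by stochastic local operations. Theorem~\ref{th:main} gives this rate for every network whose sources emit GHZ states, W states or tight three-party states. Theorem~\ref{th:network} shows that, in every network, W states are the least useful genuinely entangled sources.

\section{Spectral points, weights, blocks}

Until Section~\ref{sec:proof} the field is infinite and $F$ is a fixed spectral point. We use the following known results.

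\begin{theorem}[Strassen~\cite{Str88}]\label{th:strassen}
We have $\aQ(T)=\min_F F(T)$, the minimum being over all spectral points. The asymptotic subrank is invariant under field extension and does not increase under degeneration.
\end{theorem}

A sum of tensors is a restriction of their direct sum, so $F$ is subadditive.

\begin{lemma}\label{lem:mono}
Let $q_i$ be integer functions on the labels with $\sum_iq_i(x_i)\ge0$ on the support of $T$. Let $T'$ consist of the terms for which this sum is zero. Then $F(T')\le F(T)$.
\end{lemma}
\begin{proof}
Scale each basis vector by $\varepsilon^{q_i}$ and take the $N$th power. This gives a polynomial in $\varepsilon$ of degree $O(N)$ with constant term $T'^{\boxtimes N}$. By interpolation, $F(T')^N\le O(N)F(T)^N$.
\end{proof}

For nonempty $S$, the function $n\mapsto F(\un_{S,n})$ is multiplicative and nondecreasing. It therefore has the form
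\[
F(\un_{S,n})=n^{g(S)}.
\]
The function $g$ is monotone under inclusion, vanishes on singletons, and has $g([k])=1$.

We now attach weights to anchored supports. Write $\Delta(x,y)=\{i:x_i\ne y_i\}$.

\begin{lemma}\label{lem:weights}
If $\Phi$ is anchored, there are integer vectors $w_i(x)$, depending only on the label $x_i$, with the following properties. We have $\sum_iw_i(x)=0$, and for all $x,y\in\Phi$ and $\ell\in\bbQ^k$,
\[
\sum_i\ell_iw_i(x)=\sum_i\ell_iw_i(y)\quad\Longleftrightarrow\quad \ell\text{ is constant on }\Delta(x,y).
\]
\end{lemma}
\begin{proof}
For each $x$ choose a leg $i(x)$ on which no other point has its label. Give each label $a$ on leg $i$ that was not chosen its own basis vector $b_{i,a}$ as weight. Give the chosen label of $x$ the weight $-\sum_{i\ne i(x)}b_{i,x_i}$. Then
\[
\sum_i\ell_iw_i(x)=\sum_{i\ne i(x)}(\ell_i-\ell_{i(x)})\,b_{i,x_i}.
\]
Let $x\ne y$, so that $i(x),i(y)\in\Delta(x,y)$. The components on the legs $i(x)$ and $i(y)$ agree exactly when $\ell_{i(x)}=\ell_{i(y)}$. Given this, the components on another leg $i$ agree exactly when $x_i=y_i$ or $\ell_i=\ell_{i(x)}$.
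\end{proof}

For $C\subseteq[k]$ put $w_C=\sum_{i\in C}w_i$. For a partition $\pi$ of $[k]$ put $w_\pi=(w_C)_{C\in\pi}$. By Lemma~\ref{lem:weights}, $w_\pi(x)=w_\pi(y)$ exactly when $\Delta(x,y)$ lies in one part of $\pi$. In particular, the weights $w_1(x),\dots,w_k(x)$ determine $x$.

\begin{lemma}\label{lem:entropy}
Let $X$ be a random point of an anchored support, with distribution $P$, and put
\[
u(C)=\tfrac{|C|}{k}H(X)-H(X\mid X_{C^c}).
\]
Then $u$ is submodular, $u(\emptyset)=0$, and $H(w_\pi(X))=\sum_{C\in\pi}u(C)$ for every partition $\pi$. Every $I$-block lies in one row or one column of the $I$-flattening, and
\[
H_I(P)=u(I)+u(I^c)=H(X_I)+H(X_{I^c})-H(X).
\]
\end{lemma}
\begin{proof}
Submodularity of $u$ follows from that of entropy. Suppose that distinct points $x,y,z$ have the same value of $w_\pi$. If $\Delta(x,y)$ and $\Delta(x,z)$ were in different parts, then $\Delta(y,z)$ would meet both, which is impossible. So for each $x$ there is at most one part $C$ such that some other point agrees with $x$ outside $C$. When there is one, the points that agree with $x$ outside $C$ form the fibre of $w_\pi$ through $x$. Otherwise the fibre is $\{x\}$. Hence
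\[
H(X\mid w_\pi(X))=\sum_{C\in\pi}H(X\mid X_{C^c}),
\]
which is the formula for $H(w_\pi(X))$. For $\pi=\{I,I^c\}$ the fibres are the $I$-blocks, and the other claims follow.
\end{proof}

Next let $T$ be tight and live on the legs $1,2,3$. Any two labels of a point determine the third. If a cut separates one of these legs from the other two, its blocks correspond to the labels of that leg. Otherwise there is a single block. Number the legs so that the marginal entropies of $P$ satisfy $H_1\ge H_2\ge H_3$. Say that $I$ \emph{splits} $S$ if $S$ meets both $I$ and $I^c$. Then
\begin{equation}\label{eq:beta}
H_I(P)=\sum_{S\text{ split by }I}\beta_S,
\end{equation}
where the only coefficients are the nonnegative numbers
\[
\beta_{123}=H_2+H_3-H_1,\qquad \beta_{12}=H_1-H_3,\qquad \beta_{13}=H_1-H_2.
\]

The blocks of $T_1\boxtimes T_2$ are the products of blocks. So if $P$ has marginals $P_1,P_2$ on the two supports, then
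\begin{equation}\label{eq:prod}
H_I(P)\le H_I(P_1)+H_I(P_2),
\end{equation}
with equality for $P=P_1\times P_2$. The blocks of $T_1\oplus T_2$ are those of the summands. So for $P=qP_1+(1-q)P_2$,
\begin{equation}\label{eq:sum}
H_I(P)=h(q)+qH_I(P_1)+(1-q)H_I(P_2).
\end{equation}

Two cuts $I,I'$ \emph{cross} if each side of one meets each side of the other. A function $\lambda$ on cuts is \emph{crossing submodular} if $\lambda(I)+\lambda(I')\ge\lambda(I\cap I')+\lambda(I\cup I')$ whenever $I,I'$ cross.

\begin{lemma}\label{lem:blocks}
Let $T\in\calS_k$.
\begin{enumerate}[\upshape(i)]
\item Every block of every flattening of $T$ has rank one.
\item For every $P$ there is a $P'$ with $H_I(P')\ge H_I(P)$ for all $I$, such that $I\mapsto H_I(P')$ is crossing submodular.
\end{enumerate}
\end{lemma}
\begin{proof}
For the generators use Lemma~\ref{lem:entropy} and the discussion leading to~\eqref{eq:beta}, with $P'=P$. Property (i) passes to sums and products. So does (ii), by~\eqref{eq:prod} and~\eqref{eq:sum}.
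\end{proof}

\section{The cost of learning a value}

A \emph{state} is a finite set $E$, with nonzero scalars $c_x$ and with functions $K_1,\dots,K_k$ on $E$ that together determine $x$. Its tensor is
\[
T=\sum_{x\in E}c_x\,e_{K_1(x)}\otimes\cdots\otimes e_{K_k(x)}.
\]
Party $i$ \emph{knows} a function $v$ on $E$ if $v$ is determined by $K_i$. It \emph{learns} $v$ if $K_i$ is replaced by $(K_i,v)$. A step from a state with tensor $T$ to one with tensor $T'$ has \emph{cost} $\kappa$ if $F(T')\le\kappa F(T)$. A party may \emph{discard} a subset of $E$ whose indicator function it knows. This is a restriction, so it has cost one. In this section, implied constants depend only on $k$.

Our auxiliary tensor is $\z_{S,L}=\sum_\alpha\bigotimes_{i\in S}e_{\alpha_i}$, living on $S$. The sum is over the integer vectors $\alpha\in[-L,L]^S$ with $\sum_i\alpha_i=0$.

\begin{lemma}\label{lem:Z}
For every integer $L\ge1$ we have $(L/k)^{g(S)}\le F(\z_{S,L})\le(3kL)^{g(S)}$.
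\end{lemma}
\begin{proof}
The case $|S|=1$ is trivial. The tensor is the constant term of $\bigotimes_{i\in S}\sum_{a=-L}^L\varepsilon^ae_a$. By interpolation it is a restriction of $\un_{S,2kL+1}$, which gives the upper bound.

Fix $i_0\in S$. The sum $(|S|-1)\sum_{i\ne i_0}\alpha_i^2-\alpha_{i_0}^2$ is nonnegative on the support. It vanishes exactly when the $\alpha_i$ with $i\ne i_0$ are all equal. These terms form a unit tensor on $S$ of size at least $L/k$. Apply Lemma~\ref{lem:mono}.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Suppose that every party in a nonempty set $S$ knows $v:E\to\{1,\dots,M\}$, and let $j\notin S$. Then $j$ can learn $v$ at cost $O(M^{g(S\cup\{j\})-g(S)})$.
\end{lemma}
\begin{proof}
On the support of $T\boxtimes\z_{S\cup\{j\},2M}$ we have
\[
(\alpha_j+v)^2=\alpha_j^2-\sum_{i\in S}2v\alpha_i+v^2.
\]
Each term on the right is a function of the label on one leg. By Lemma~\ref{lem:mono} we may keep only the terms with $\alpha_j=-v$. Now $j$ has learned $v$, and $\sum_{i\in S}\alpha_i=v$. One party in $S$ subtracts $v$ from its index $\alpha_i$. Each party in $S$ then keeps only the indices in $[-M,M]$. The result is $T'\boxtimes\z_{S,M}$. Therefore
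\[
F(T')F(\z_{S,M})\le F(T)F(\z_{S\cup\{j\},2M}),
\]
and Lemma~\ref{lem:Z} completes the proof.
\end{proof}

In the next step the sender has no share in the auxiliary tensor. This is why a party does not pay for its own broadcasts.

\begin{lemma}[Sending a sum]\label{lem:send}
Let $S$ be nonempty. Suppose that each $i\in S$ knows an integer function $v_i$ with $|v_i|\le M$, and that some $j\notin S$ knows $v=\sum_{i\in S}v_i$. Then all parties in $S$ can learn $v$ at total cost $O(M^{g(S)})$.
\end{lemma}
\begin{proof}
On the support of $T\boxtimes\z_{S,2kM}$ put $y_i=\alpha_i+|S|v_i$. Then $\sum_iy_i=|S|v$, so
\[
\sum_{i\in S}(y_i-v)^2=\sum_{i\in S}y_i^2-|S|v^2.
\]
Party $i$ supplies the term $y_i^2$, and party $j$ supplies the last term. By Lemma~\ref{lem:mono} we may keep only the terms with $y_i=v$ for all $i$. For each $x$ exactly one $\alpha$ remains, namely $\alpha_i=v-|S|v_i$, and it lies in the allowed range. The label $(K_i,\alpha_i)$ now carries the same information as $(K_i,v)$.
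\end{proof}

\begin{lemma}[Side information]\label{lem:side}
Suppose that every party in a nonempty set $S$ knows a function $z$, and let $j\notin S$. Let $\Lambda(x)$ be the number of values $z(y)$ with $y\in E$ and $K_j(y)=K_j(x)$. For every integer $M\ge1$, party $j$ can learn $z$ at cost $O(M^{g(S\cup\{j\})-g(S)})$, with at most $M^{-1}\sum_x\Lambda(x)$ points discarded.
\end{lemma}
\begin{proof}
Take a uniformly random map from the values of $z$ to $\{1,\dots,M\}$. Party $j$ learns the image of $z$ by Lemma~\ref{lem:sep}. It then discards the points at which its knowledge is compatible with more than one value of $z$. A point $x$ is discarded with probability at most $\Lambda(x)/M$, so some map has the required property.
\end{proof}

\section{An elimination game for submodular functions}

This section is purely combinatorial. A \emph{position} is a finite set $V$ of at least two parties, together with a real function $u$ on the proper subsets of $V$. We require $u(\emptyset)=0$ and
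\[
u(I)+u(I')\ge u(I\cap I')+u(I\cup I')\qquad\text{whenever }I\cup I'\ne V.
\]
In particular, $u$ is subadditive on disjoint sets. For $\emptyset\ne I\subsetneq V$ put $\lambda_u(I)=u(I)+u(V\setminus I)$. \emph{Contracting} a set to one of its members means treating the set as a single party and keeping $u$ on the subsets that do not split it.

For disjoint sets with $I\cup I'\ne V$, write $I\perp I'$ if $u(I\cup I')=u(I)+u(I')$. By submodularity this relation passes to subsets of $I$ and of $I'$. A party $a$ \emph{absorbs} a set $B\not\ni a$ if the set $O=V\setminus(B\cup\{a\})$ is nonempty and
\[
B\perp\{a\},\qquad B\perp O.
\]

The game has two moves.
\begin{description}
\item[Broadcast.] Choose $\emptyset\ne J\subsetneq V$ and $t\ge0$. Every party in $J$ \emph{earns} $t$, and $u$ is replaced by
\begin{equation}\label{eq:trunc}
v(C)=\min_{\pi\text{ a partition of }C}\ \sum_{D\in\pi}\bigl(u(D)-t\,[D\subseteq J]\bigr).
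\end{equation}
Here the bracket is $1$ if $D\subseteq J$ and $0$ otherwise.
\item[Merge.] If $a$ absorbs $\{b\}$, then $b$ earns $\lambda_u(\{b\})$ and \emph{leaves}, and $\{a,b\}$ is contracted to $a$.
\end{description}

The minimum in~\eqref{eq:trunc}, over partitions into nonempty parts, is called the Dilworth truncation. The Dilworth truncation of a submodular function is submodular~\cite[Ch.~48]{Sch}. Since $D\mapsto[D\subseteq J]$ is supermodular, this applies on each proper subset of $V$. Thus a broadcast leads to a position.

A finite sequence of moves is an \emph{orderly play} if, after each broadcast by a set $J$, the next $|J|$ parties to leave are exactly the members of $J$.

\begin{theorem}\label{th:game}
Let $r=\min_I\lambda_u(I)$. There is an orderly play that ends with two parties, in which every party that leaves earns at least $r$ in total. The remaining cut has value $r$.
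\end{theorem}

We prove a stronger statement that allows induction.

\begin{lemma}\label{lem:game}
Let $b\in B\subsetneq V$, let $J=B\setminus\{b\}$, and let $R,\rho$ be real numbers such that
\begin{equation}\label{eq:hyp}
\lambda_u(I)\ge R\quad(b\in I\subseteq B),\qquad \lambda_u(I)\ge\rho\quad(\emptyset\ne I\subseteq J).
\end{equation}
\begin{enumerate}[\upshape(A)]
\item Suppose $\lambda_u(B)=R$. Then an orderly play leads to $u$ with $B$ contracted to $b$, and each party in $J$ earns at least $\rho$.
\item Suppose $a$ absorbs $B$. Then an orderly play leads to $u$ with $B\cup\{a\}$ contracted to $a$, and each party in $J$ earns at least $\rho$. Party $b$ leaves last and earns at least $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together by induction on $|B|$. If $B=\{b\}$, do nothing in (A), and merge $b$ into $a$ in (B). From now on $J\neq\emptyset$.

\emph{The longest safe broadcast.} Consider the following inequalities in $t$. In each of them $C_1,\dots,C_d$ are disjoint nonempty subsets of $J$.
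\begin{align}
u(C_0)+\textstyle\sum_{i=1}^d u(C_i)-dt&\ge u(B),\label{eq:a}\\
u(C_0)+\textstyle\sum_{i=1}^d u(C_i)+u(C_\infty)-dt&\ge R,\label{eq:b}\\
\textstyle\sum_{i=1}^d u(C_i)+u(C_\infty)-dt&\ge\rho-t.\label{eq:c}
\end{align}
In~\eqref{eq:a} the sets partition $B$. In~\eqref{eq:b} they partition $V$, and $b\in C_0\subseteq B$. In~\eqref{eq:c} they partition $V$, and $d\ge1$.

All these inequalities hold at $t=0$, by subadditivity and~\eqref{eq:hyp}. Some fail for large $t$. Take the largest $t$ for which all hold. Then there is equality in an instance of~\eqref{eq:a} or~\eqref{eq:b} with $d\ge1$, or in an instance of~\eqref{eq:c} with $d\ge2$. Let $J$ broadcast at this rate $t$, and let $v$ be the new function.

We claim that $v(C)=u(C)$ for every proper subset $C$ that does not split $B$. If $C\cap B=\emptyset$, this is subadditivity. Suppose $B\subseteq C$. In~\eqref{eq:trunc} we may unite all parts that are not contained in $J$ into one part $D$. Submodularity gives $u(D)-u(C)\ge u(D\cap B)-u(B)$. Together with~\eqref{eq:a} for $C_0=D\cap B$, this gives $v(C)\ge u(C)$. The reverse inequality is clear.

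It follows that the assumption of (A) or (B) still holds for $v$, and that the position we wish to reach is unchanged. Uniting parts in the same way on each side of a cut, we obtain from~\eqref{eq:b} and~\eqref{eq:c} that
\begin{equation}\label{eq:hyp2}
\lambda_v(I)\ge R\quad(b\in I\subseteq B),\qquad \lambda_v(I)\ge\rho-t\quad(\emptyset\ne I\subseteq J).
\end{equation}
We now use the case of equality to remove at least one party of $J$. The symbol $\perp$ refers to $v$.

\emph{Equality in \eqref{eq:b} or \eqref{eq:c}.} For~\eqref{eq:b} put $X=C_0$, $Y=C_1$, $R'=R$ and $x=b$. For~\eqref{eq:c} put $X=C_1$, $Y=C_2$, $R'=\rho-t$, and choose any $x\in X$. The set $Z=V\setminus(X\cup Y)$ is nonempty. The equality, the definition of $v$ and subadditivity give
\[
v(X)+v(Y)+v(Z)\le R'.
\]
Both $v(X)+v(Y\cup Z)$ and $v(X\cup Y)+v(Z)$ are at most the left-hand side. By~\eqref{eq:hyp2}, both are at least $R'$. Hence
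\[
\lambda_v(X)=R',\qquad Y\perp X,\qquad Y\perp Z.
\]
The sets $X$ and $Y$ are smaller than $B$. Apply (A) to $X$ and $x$, with parameters $R'$ and $\rho-t$. In the resulting position $x$ absorbs $Y$. Apply (B) to $Y$ and any of its members, with both parameters equal to $\rho-t$. We reach $v$ with $X\cup Y$ contracted to $x$. Since $X\cup Y\subseteq B$, the assumption of (A) or (B) holds for what remains of $B$.

\emph{Equality in \eqref{eq:a}.} In part (A) this is an equality in~\eqref{eq:b} with $C_\infty=V\setminus B$, which we have treated. So we are in part (B). Put $Y=C_1$, $B'=B\setminus Y$ and $O=V\setminus(B\cup\{a\})$. The equality gives $v(B)\ge v(Y)+v(B')$, so $Y\perp B'$. Therefore
\[
v(O\cup B)=v(O)+v(B')+v(Y),\qquad v(\{a\}\cup B)=v(\{a\})+v(Y)+v(B').
\]
By subadditivity, $Y\perp O\cup B'$ and $B'\perp\{a\}\cup Y$. We also have $Y\perp\{a\}$ and $B'\perp O$, by passing to subsets of $B$. Thus $a$ absorbs $Y$. Apply (B) to $Y$ with both parameters equal to $\rho-t$. In the resulting position $a$ absorbs $B'$.

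\emph{Conclusion.} In every case $B$ has become smaller, still contains $b$, and satisfies~\eqref{eq:hyp2}. Finish by induction, with parameters $R$ and $\rho-t$. Each party in $J$ earns $t$ from the first broadcast and at least $\rho-t$ afterwards. The first broadcast is followed by a concatenation of orderly plays, in which all of $J$ leaves before anyone else. So the whole play is orderly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:game}]
Choose $B$ with $\lambda_u(B)=r$. Apply Lemma~\ref{lem:game}(A) with $R=\rho=r$, first to $B$ and then to $V\setminus B$.
\end{proof}

\section{Products of anchored tensors}

We now turn a play of the game into a sequence of states.

\begin{proposition}\label{prop:anchored}
Let $T_1,\dots,T_n$ be anchored, and let $P_e$ be a distribution on the support of $T_e$. Then
\[
\sum_e\log F(T_e)\ \ge\ r:=\min_I\sum_eH_I(P_e).
\]
\end{proposition}

By continuity we may assume that the $P_e$ are rational. Let $N$ be a large multiple of their denominators. We write $a\lesssim b$ if $a\le N^{O(1)}b$.

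\subsection{The initial state}

Let $E$ be the set of points in the support of $T_1^{\boxtimes N}\boxtimes\cdots\boxtimes T_n^{\boxtimes N}$ whose $e$th word has type $P_e$ for every $e$. The frequency of a point in a word can be read from the leg on which that point has its own label. So the terms indexed by $E$ form a restriction of the product. They are our initial state.

Concatenate the weights of Lemma~\ref{lem:weights} over all positions. This gives vectors $w_i(x)$ of length $O(N)$ with bounded entries. Party $i$ knows $w_i$, and $\sum_iw_i=0$. Let $u$ be the sum over $e$ of the functions in Lemma~\ref{lem:entropy}, and put
\[
f(\pi)=\sum_{C\in\pi}u(C),\qquad H=\sum_{i=1}^ku(\{i\})=\sum_eH(P_e).
\]
Then $\min_I\lambda_u(I)=r$ and $2^{NH}\lesssim|E|$.

Write $\sigma\succeq\pi$ if the partition $\sigma$ refines $\pi$. The function $f$ is a sum of entropies and is nondecreasing under refinement. Let $L_\pi\subseteq\bbQ^k$ be the space of vectors that are constant on the parts of $\pi$. An intersection of such spaces is again of this form. We use two facts.
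\begin{enumerate}[(F1)]
\item For $x,y\in E$, the vectors $\ell$ with $\sum_i\ell_iw_i(x)=\sum_i\ell_iw_i(y)$ form a space $L_\pi$.
\item For $\sigma\succeq\tau$, each value of $w_\tau$ on $E$ is compatible with $\lesssim2^{N(f(\sigma)-f(\tau))}$ values of $w_\sigma$.
\end{enumerate}
Fact (F1) follows from Lemma~\ref{lem:weights}. For (F2), note that $w_\sigma(E)$ is a product of type classes, so it has size $2^{Nf(\sigma)}$ up to a polynomial factor. Permutations of the positions within the words act transitively on $E$. Hence all fibres of the map $w_\sigma(E)\to w_\tau(E)$ have the same size.

\subsection{Hashing follows the game}

Fix a play for $u$ as in Theorem~\ref{th:game}. At each moment, a party $i$ that is still present represents a \emph{group} $G_i\subseteq[k]$, namely the set that has been contracted to $i$.

For the $s$th broadcast, by $J_s$ at rate $t_s$, let $\chi_s$ be a random linear form on the weight space. Its coefficients are independent and uniform in $\{1,\dots,\lceil2^{Nt_s}\rceil\}$, and different forms are independent. The probability that $\chi_s$ vanishes on a given subspace of dimension $d$ is at most $2^{-Nt_sd}$. The \emph{hash values} of this broadcast are the numbers $\chi_s(w_{G_j})$ for $j\in J_s$, with the groups taken at the time of the broadcast.

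\begin{lemma}\label{lem:hash}
Consider any moment of the play, and let $v$ be the current function. Let $\pi'\succeq\pi$ be partitions of $[k]$ into at least two parts, all of which are unions of current groups. For $x\in E$, let $\Lambda(x)$ be the number of values $w_{\pi'}(y)$, where $y\in E$ has the same $w_\pi$ and the same hash values so far as $x$. Then
\[
\mathbb{E}\,\Lambda(x)\ \lesssim\ 2^{N\left(\sum_{C\in\pi'}v(C)-\sum_{C\in\pi}v(C)\right)}.
\]
\end{lemma}

\begin{proof}
Let $U_s\subseteq\bbQ^k$ be spanned by the indicator vectors of the groups that took part in the $s$th broadcast. For any partition $\sigma$ of $[k]$ put
\[
d_s(\sigma)=\dim(L_\sigma\cap U_s),\qquad \psi(\sigma)=f(\sigma)-\sum_st_sd_s(\sigma),\qquad \varphi(\sigma)=\min_{\sigma'\succeq\sigma}\psi(\sigma').
\]
The sum is over the broadcasts made so far.

We first show that $\varphi(\pi)=\sum_{C\in\pi}v(C)$ for every $\pi$ as in the statement. At the start this holds because $f$ is monotone. A merge preserves it. Suppose that it holds before a broadcast by $J$ at rate $t$, and let $d$ be the corresponding dimension function. Since $d$ is nondecreasing under refinement, the new value at $\pi$ is
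\[
\min_{\sigma\succeq\pi}\bigl(\psi(\sigma)-td(\sigma)\bigr)=\min_{\sigma\succeq\pi}\bigl(\varphi(\sigma)-td(\sigma)\bigr).
\]
On the right, replace $\sigma$ by its finest coarsening whose parts are unions of groups. This coarsening still refines $\pi$. The replacement leaves $d$ unchanged and does not increase $\varphi$. For such a partition, $d(\sigma)$ is the number of parts made up of groups from $J$ only. The minimum is therefore the sum of the expressions~\eqref{eq:trunc} over the parts of $\pi$, as claimed.

Now choose $\sigma\succeq\pi'$ with $\psi(\sigma)=\varphi(\pi')$. It suffices to count the values of $w_\sigma(y)$. Take such a value, with $w_\pi(y)=w_\pi(x)$. It determines the linear map
\[
\ell\longmapsto\sum_i\ell_i\bigl(w_i(y)-w_i(x)\bigr)\qquad(\ell\in L_\sigma).
\]
By (F1) the kernel is $L_\tau$ for some $\tau$ with $\sigma\succeq\tau\succeq\pi$. By (F2), a given $\tau$ arises from $\lesssim2^{N(f(\sigma)-f(\tau))}$ values. If the hash values of $x$ and $y$ agree, then $\chi_s$ vanishes on the image of $L_\sigma\cap U_s$, which has dimension $d_s(\sigma)-d_s(\tau)$. Hence
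\[
\mathbb{E}\,\Lambda(x)\lesssim\sum_{\sigma\succeq\tau\succeq\pi}2^{N(\psi(\sigma)-\psi(\tau))}\lesssim2^{N(\varphi(\pi')-\varphi(\pi))}.\qedhere
\]
\end{proof}

The number of moments and of pairs of partitions does not depend on $N$. By Markov's inequality we can fix the forms $\chi_s$ so that all bounds of Lemma~\ref{lem:hash} hold for the average of $\Lambda(x)$ over $x\in E$.

Whenever we use Lemma~\ref{lem:side} below, we take $M$ to be $N$ times the relevant bound, rounded up. Earlier discards and additional knowledge can only decrease the numbers $\Lambda(x)$. So each use discards at most $|E|/N$ points, and for large $N$ at least half of $E$ survives.

\subsection{Proof of Proposition~\ref{prop:anchored}}

Number the parties so that they leave in the order $k,k-1,\dots,3$. Put $\gamma_1=0$ and $\gamma_i=g([i])-g([i-1])$ for $i\ge2$. These numbers are nonnegative and sum to one. We say that party $i$ is \emph{charged} $c$ when the cost of a step contains a factor $2^{Nc\gamma_i}$. Polynomial factors are not charged to anyone.

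\emph{Following the play.} We maintain that every present party $i$ knows $w_{G_i}$ and all hash values so far.

Suppose that the parties $[m]$ are present, and that $J$ broadcasts at rate $t$ with the form $\chi$. The play is orderly, so $J$ is a final segment of $[m]$. Treat the parties $j\in J$ in decreasing order. Party $j$ knows
\[
\chi(w_{G_j})=-\sum_{i<j}\chi(w_{G_i})-\sum_{j<i\le m}\chi(w_{G_i}).
\]
Party $1$ already knows the second sum, and all terms have absolute value $\lesssim2^{Nt}$. By Lemma~\ref{lem:send}, the parties $[j-1]$ learn this hash value at cost $\lesssim2^{Ntg([j-1])}$. Then $j+1,\dots,m$ learn it in turn by Lemma~\ref{lem:sep}, each from all the parties before it. In total, every present party other than $j$ is charged $t$.

Suppose instead that $m$ merges into $a$, and let $v$ be the function just before the merge. Let $O=[m]\setminus\{a,m\}$. Apply Lemma~\ref{lem:hash} to the partitions $\{a\}\,|\,\{m\}\cup O$ and $\{a\}\,|\,\{m\}\,|\,O$ of the present parties. Since $\{m\}\perp O$, the exponent is zero. By Lemma~\ref{lem:side}, party $a$ learns $w_{G_m}$ from $m$ at polynomial cost. It then knows the weight of its new group.

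\emph{Bringing the parties back.} Let $\pi_m$ be the partition into groups when $m$ parties are present. At the end of the play, parties $1$ and $2$ know $w_{\pi_2}$. For $m=3,\dots,k$ in turn, we arrange that all of $[m]$ know $w_{\pi_m}$.

Suppose that all of $[m-1]$ know $w_{\pi_{m-1}}$. Let $a$ and $v$ be as in the merge at which $m$ left. All parties in $[m]$ know the hash values up to that moment. Party $a$ knows $w_{G_m}$, and hence $w_{\pi_m}$. Since $\{m\}\perp\{a\}$, the exponent in Lemma~\ref{lem:hash} for $\pi_m\succeq\pi_{m-1}$ is zero. So the other parties in $[m-1]$ learn $w_{\pi_m}$ from $a$ at polynomial cost.

Finally $m$ learns $w_{\pi_m}$ from $[m-1]$. It knows $w_{G_m}$, so by Lemmas~\ref{lem:hash} and~\ref{lem:side} it is charged
\begin{equation}\label{eq:last}
\sum_{i\le m}v(\{i\})-\lambda_v(\{m\}).
\end{equation}

\emph{Adding up the charges.} The sum of the values of the singletons starts at $H$. It drops by $t|J|$ at a broadcast and does not change at a merge. So~\eqref{eq:last} equals $H-\sum_st_s|J_s|-\lambda_v(\{m\})$, where the sum is over the broadcasts before $m$ left. For these same broadcasts, $m$ was charged $\sum_st_s(|J_s|-[m\in J_s])$. The total charge of $m$ is therefore $H$ minus its earnings, which is at most $H-r$.

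Parties $1$ and $2$ never broadcast, so each is charged $\sum_st_s|J_s|$, summed over the whole play. At the end, the sum of the values of the two singletons is the value $r$ of the remaining cut. So this charge is $H-r$.

Since the $\gamma_i$ are nonnegative and sum to one, the total cost is $\lesssim2^{N(H-r)}$. In the final state every party knows $w_1,\dots,w_k$, and hence $x$. The final tensor is thus a unit tensor of size at least $|E|/2$, and
\[
2^{NH}\lesssim2^{N(H-r)}\prod_eF(T_e)^N.
\]
Take $N$th roots and let $N\to\infty$.\qed

\section{Tight tensors of order three}\label{sec:three}

The same steps compare a tight tensor with the product of unit tensors that has the same cut entropies.

\begin{proposition}\label{prop:three}
Let $T$ be tight and live on three legs. For a distribution $P$ on its support, let $\beta_S$ be as in~\eqref{eq:beta}. Then $\log F(T)\ge\sum_S\beta_S\,g(S)$.
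\end{proposition}

\begin{proof}
We may assume that $P$ is rational. Restrict $T^{\boxtimes N}$ to the set $E$ of words whose marginal types are the marginals of $P$. The number $n_i$ of labels on leg $i$ is $2^{NH_i}$ up to a polynomial factor. By symmetry each of these labels occurs in exactly $|E|/n_i$ points.

Let $w_i(x)\in\bbZ^N$ be the vector of tight weights on leg $i$. Let $\chi$ be a random linear form with independent coefficients, uniform in $\{1,\dots,|E|/n_1\}$. Two distinct points that agree on leg $i\in\{1,2\}$ have different $w_3$. So for fixed $x$, the expected number of points with the same label on leg $i$ and the same $\chi(w_3)$ is at most $1+n_1/n_i$. Fix $\chi$ so that both bounds hold on average over $x$, up to a constant factor. Now take four steps, the last three by Lemma~\ref{lem:side} with at most $|E|/N$ points discarded in each.
\begin{enumerate}[(1)]
\item Parties $1$ and $2$ learn $\chi(w_3)$ by Lemma~\ref{lem:send}, at cost $\lesssim(|E|/n_1)^{g(12)}$.
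\item Party $1$ learns the label of party $3$ from party $3$, at polynomial cost.
\item Party $2$ learns that label from $\{1,3\}$, at cost $\lesssim(n_1/n_2)^{g(123)-g(13)}$.
\item Parties $1$ and $2$ now know $x$. Party $3$ learns $x$ from them, at cost $\lesssim(|E|/n_3)^{g(123)-g(12)}$.
\end{enumerate}
We end with a unit tensor on $\{1,2,3\}$ of size at least $|E|/2$. The powers of $|E|$ cancel, and we are left with
\[
(n_2n_3/n_1)^{g(123)}\,(n_1/n_3)^{g(12)}\,(n_1/n_2)^{g(13)}\lesssim F(T)^N.\qedhere
\]
\end{proof}

\section{Proof of the min-cut theorem}\label{sec:proof}

For a distribution $\theta$ on the cuts, write $H_\theta(P)=\sum_I\theta_IH_I(P)$.

\begin{proof}[Proof of Theorem~\ref{th:spectral}]
Take finitely many anchored tensors $T_e$ with distributions $P_e$. Apply Proposition~\ref{prop:anchored} with repeated factors and pass to limits. For every probability vector $\alpha$ we obtain
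\[
\max_\theta\ \sum_e\alpha_e\bigl(\log F(T_e)-H_\theta(P_e)\bigr)\ge0.
\]
By the minimax theorem, a single $\theta$ satisfies $\log F(T_e)\ge H_\theta(P_e)$ for all $e$. The set of distributions on cuts is compact. Hence a single $\theta$ works for all anchored tensors and all distributions.

Applying this to $\un_{S,2}$ shows that $g(S)$ is at least the total $\theta$-weight of the cuts that split $S$. By Proposition~\ref{prop:three} and~\eqref{eq:beta}, the same $\theta$ works for tight tensors on three legs. The inequality passes to products by~\eqref{eq:prod}. It passes to direct sums by~\eqref{eq:sum} and the inequality $a+b\ge2^{h(q)}a^qb^{1-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For the lower bound we may extend the field to an infinite one. Choose $P$ with $\min_IH_I(P)=\mu(T)$. Theorem~\ref{th:spectral} gives $F(T)\ge2^{\mu(T)}$ for every spectral point $F$. So $\aQ(T)\ge2^{\mu(T)}$ by Theorem~\ref{th:strassen}.

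It remains to show, over the original field, that $\pR(T^{\boxtimes N})\lesssim2^{N\mu(T)}$. We first reduce to cuts that do not cross. Let $\mathcal{K}$ be the set of nonnegative crossing submodular functions $\lambda$ on cuts such that, for some $P$, we have $\lambda(I)\le H_I(P)$ for all $I$. This set is compact. It is convex because each $H_I$ is concave. By the minimax theorem there is a distribution $\theta$ with
\[
\sum_I\theta_I\lambda(I)\le\mu(T)\qquad\text{for all }\lambda\in\mathcal{K}.
\]
Among all such $\theta$, choose one that minimizes $\sum_I\theta_I|I|(k-|I|)$. If two cuts $I,I'$ in its support crossed, we could move a little weight from both to $I\cap I'$ and $I\cup I'$. This would preserve the displayed inequalities and strictly decrease the sum. So no two of the cuts $I_1,\dots,I_m$ in the support of $\theta$ cross. By Lemma~\ref{lem:blocks}(ii), every $P$ satisfies $\min_jH_{I_j}(P)\le\mu(T)$.

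Let $Z_j\subseteq\Phi^N$ be the set of words whose type $P$ has $H_{I_j}(P)\le\mu(T)$. These sets cover $\Phi^N$. Counting types shows that $Z_j$ is a union of $\lesssim2^{N\mu(T)}$ blocks of the $I_j$-flattening of $T^{\boxtimes N}$. Each block has rank one by Lemma~\ref{lem:blocks}(i).

Membership of a word in $Z_l$ is determined by its labels on either side of $I_l$. One of these sides lies within a side of $I_j$. Removing $Z_l$ from $Z_j$ therefore only sets some rows or columns of the $I_j$-flattening to zero. Hence the terms in $Z_j\setminus(Z_1\cup\dots\cup Z_{j-1})$ form a tensor whose $I_j$-flattening has rank $\lesssim2^{N\mu(T)}$. Summing over $j$ gives the bound on the partition rank. Since $\subrank\le\pR$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:network}]
A distribution on the support of $\w_S$ is a distribution $p$ on $S$, and its cut entropies are $h(p(I\cap S))$. So Theorem~\ref{th:main} and~\eqref{eq:prod} give equality for W-tensors.

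For the general case we may assume that $\bbK$ is algebraically closed. By~\cite[Thm.~1.9]{CGZ}, a nonzero tensor without a flattening of rank one degenerates to the W-tensor of the same order. So the product of the $T_e$ degenerates to the product of the $\w_{S_e}$. Apply Theorem~\ref{th:strassen}.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Does the asymptotic subrank equal the asymptotic partition rank for every tensor? Lemma~\ref{lem:send} needs an additive relation between the labels, and a generic tensor has none.
\item Does Theorem~\ref{th:main} extend to networks with sources such as $\sum_{x\in\{0,1\}^4,\,|x|=2}e_{x_1}\otimes\cdots\otimes e_{x_4}$? For this support the marginals do not determine the distribution, so the parties cannot fix a joint type, and our proof of (F2) breaks down.
\item Our proof uses auxiliary tensors and then cancels them inside the spectral point. For products of anchored tensors, can the rate $\mu(T)$ be reached by setting variables to zero alone? This would give the asymptotic induced matching numbers of their supports.
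\end{enumerate}

\end{document}
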